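\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}
\newtheorem{rem}{Remark}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}

\title{Exact asymptotics for the waiting time and the queue length
at every station of a tandem with light-tailed service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
We consider any number of single-server queues in series, with general
continuous inter-arrival and service time distributions that satisfy a Cram\'er
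condition. We prove that the stationary waiting time at any station has a tail
equivalent to $Cx^{\beta}e^{-\gamma x}$, and obtain the corresponding result for
the queue length. All critical relations between the parameters are included.
The power $\beta$ is given by a formula involving survival exponents of Brownian
queues in series. At the second station it is one of $-3/2,-1/2,0,1$. At the
third it takes a continuum of values, and it is transcendental already for
Poisson input and three identical Erlang servers.
\end{quotation}

{\bf Keywords:} queues in series, waiting time, queue length, exact asymptotics,
Cram\'er condition, random walks in cones, survival exponents.

\section{Introduction and main results}

Customers, numbered by $t\in\mathbb Z$, pass through $k$ single-server stations
in series. Each station has unlimited waiting room and serves in order of
arrival. Let $\sigma^{(0)}_t$ be the time between the arrivals of customers $t-1$
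and $t$, and $\sigma^{(j)}_t$ the service time of customer $t$ at station $j$.
These variables are independent and non-negative. The law of $\sigma^{(j)}_t$
depends only on $j$, has no atoms, and has a finite mean $b_j$. We assume that
$b_0>\max(b_1,\dots,b_k)$.

Let $D_0(t)$ be the arrival time of customer $t$ and $D_j(t)$ its departure time
from station $j$, so that
\begin{equation}\label{rec}
D_j(t)=\max\bigl(D_j(t-1),D_{j-1}(t)\bigr)+\sigma^{(j)}_t .
\end{equation}
In the stationary regime \cite{Lo}, let $W$ be the waiting time of customer $0$
at station $k$, and $Q$ the number of customers that it finds there. For $x\ge0$
and $\ell\ge1$,
\[
\{W>x\}=\{D_k(-1)-D_{k-1}(0)>x\},\qquad
\{Q\ge\ell\}=\{D_k(-\ell)-D_{k-1}(0)>0\}.
\]
Later stations do not affect earlier ones, so $k$ may be any station of a longer
line.

The logarithmic asymptotics of these tails are due to Bertsimas, Paschalidis and
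Tsitsiklis \cite{BPT}; see also Ganesh and Anantharam \cite{GA}. Much less is
known about exact asymptotics. For two stations, Baccelli and Foss \cite{BF}
treated subexponential service times. Foss \cite{Foss} treated the total sojourn
time in the intermediate class $\mathcal S_\gamma$, and noted that the waiting
time at the second station leads to considerably more complicated formulae.
Bounds for the end-to-end delay are given in \cite{CM}. Unlike the total sojourn
time, $W$ and $Q$ are not monotone in the service times.

In the Cram\'er case there is a detailed theory for two-dimensional reflecting
processes, in which the powers $-3/2,-1/2,0,1$ appear \cite{BM,FM,DM}.
Miyazawa's survey \cite{Mi} describes this theory and the problem of going
beyond two dimensions. Results in higher dimensions include conditions for purely
exponential decay \cite{McD}, partial logarithmic asymptotics for generalized
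Jackson networks \cite{Mi2}, and a study of a three-node Brownian model
\cite{DDZ}. Here we solve the problem for tandems of arbitrary length with
general distributions.

Put $\Lambda_j(\alpha)=\ln\E\exp(\alpha\sigma_0^{(j)})$. For $i=1,\dots,k$ in
turn, define
\begin{align}
\Psi_i(\alpha)&=\min\Bigl\{\sum_{j=0}^{i-1}\Lambda_j(-\lambda_j):\
\lambda_j\ge0,\ \ \sum_{j<i}\lambda_j=\alpha,\ \
\sum_{j<l}\lambda_j\le\gamma_l\ \text{ for }1\le l<i\Bigr\},\label{Psi}\\
\gamma_i&=\sup\{\alpha\ge0:\ \Lambda_i(\alpha)+\Psi_i(\alpha)\le0\}.\notag
\end{align}
Our {\it Cram\'er condition} is
\begin{equation}\label{cramer}
0<\gamma_i<\infty\ \text{ and $\Lambda_i$ is finite in a neighbourhood of
$\gamma_i$},\qquad i=1,\dots,k.
\end{equation}
It holds at every stable load if each service time is unbounded and the set where
$\Lambda_i$ is finite is open, as for gamma and phase-type laws. Indeed,
$\Psi_i(\alpha)\ge-b_0\alpha$ for all $\alpha$, and
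$\Psi_i(\alpha)\le\Lambda_0(-\alpha)$ for small $\alpha$.

Let $\gamma=\gamma_k$, and let $\lambda=(\lambda_0,\dots,\lambda_{k-1})$ be the
minimiser for $\Psi_k(\gamma)$, which is unique by strict convexity. Put
\[
\alpha_i=\lambda_0+\dots+\lambda_{i-1},\qquad
\nu_j=\Lambda_j'(-\lambda_j),\qquad v_j=\Lambda_j''(-\lambda_j).
\]
The power in the asymptotics is determined by the following structure.
\begin{itemize}
\item An index $j\in\{0,\dots,k-1\}$ is {\it active} if $\lambda_j>0$. A station
$i\in\{1,\dots,k\}$ is {\it tight} if $\alpha_i=\gamma_i$. Denote these sets by
$\cA$ and $\cT$. Note that $k\in\cT$.
\item Cutting the list $0,\dots,k-1$ just before each tight station divides it
into {\it groups}.
\item The {\it level} $\mu_j$ of $j$ is $\nu_l$, where $l$ is the largest active
index in the group of $j$ or in an earlier group. The index $j$ is {\it critical}
if $\nu_j=\mu_j$. The critical indices of one level form a {\it block}. By
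Lemma~\ref{tilts} below, $0$ is active, levels are non-increasing, and active
indices are critical.
\item A tight station $i$ is {\it principal} if $i=k$ or $\mu_i<\mu_{i-1}$.
Any other tight station $i$ is {\it short} if some critical $j\ge i$ has level
$\mu_i$, and {\it free} if there is no such $j$. Let $\cT_f$ be the set of free
stations.
\end{itemize}

Finally, given a list $J=(j_1,\dots,j_d)$ of indices, take independent driftless
Brownian motions $X_1,\dots,X_d$ with variances $v_{j_1},\dots,v_{j_d}$, and
points $y_1<\dots<y_d$. Let $Y_1=y_1+X_1$, and let $Y_l$ be $y_l+X_l$ reflected
upwards from $Y_{l-1}$:
\begin{equation}\label{refl}
Y_l(t)=\max\Bigl(y_l+X_l(t),\ \max_{s\le t}\bigl(Y_{l-1}(s)+X_l(t)-X_l(s)\bigr)\Bigr).
\end{equation}
Let $\tau$ be the first time at which $Y_l=Y_{l-1}$ for some $l\ge2$ with $j_l$
active. We show in the Appendix that $\Pr(\tau>t)\sim ct^{-q(J)}$, where $c>0$ and
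the {\it survival exponent} $q(J)\ge0$ does not depend on the starting points.
We put $q(\emptyset)=0$.

\begin{theorem}\label{main}
Under condition \eqref{cramer}, there are constants $C_W,C_Q\in(0,\infty)$ such
that
\[
\Pr(W>x)\sim C_W\,x^{\beta}e^{-\gamma x},\qquad
\Pr(Q\ge\ell)\sim C_Q\,\ell^{\beta}e^{-\ell\Lambda_k(\gamma)}
\]
as $x\to\infty$ and $\ell\to\infty$. Here
\begin{equation}\label{beta}
\beta=\frac{|\cT|+|\cT_f|-|\cA|}{2}
-\sum_{\text{\rm groups }\Gamma}q(\Gamma^{\uparrow})
-\sum_{\text{\rm blocks }B}q(B^{\downarrow}),
\end{equation}
where $\Gamma^\uparrow$ lists the critical indices of $\Gamma$ in increasing
order and $B^\downarrow$ lists $B$ in decreasing order.
\end{theorem}

For identical stations the answer is decided by one inequality.

\begin{theorem}\label{ident}
Suppose that \eqref{cramer} holds, $k\ge2$, and all stations have the same service
time distribution, with mean $b$. Put $a^*=\Lambda_0'(-\gamma_1)$.
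\begin{itemize}
\item[\rm(i)] If $a^*>b$, then $\gamma=\gamma_1$ and $\beta=k-1$.
\item[\rm(ii)] If $a^*=b$, then $\gamma=\gamma_1$, only $0$ is active, and
$\beta=\frac{k-1}2-q(k-1,\dots,0)$.
\item[\rm(iii)] If $a^*<b$, then all indices are active and
$\beta=-\frac{k-1}2-2q(0,\dots,k-1)$.
\end{itemize}
\end{theorem}

\begin{rem}\label{cones}
Clearly $q(J)=0$ if none of $j_2,\dots,j_d$ is active, and $q(j_1,j_2)=1/2$ if
$j_2$ is active. If all indices in $J$ are active, $\tau$ is the exit time of a
standard Brownian motion from the cone
$\{\sqrt{v_{j_1}}x_1<\dots<\sqrt{v_{j_d}}x_d\}$. Then $p=2q(J)$ is such that
$p(p+d-2)$ is the first Dirichlet eigenvalue of the section of this cone by the
unit sphere \cite{DeB}. Reversing the list does not change it. Equal variances
give $p=d(d-1)/2$, and for $d=3$
\[
p=\pi\Big/\arccos\frac{v_{j_2}}{\sqrt{(v_{j_1}+v_{j_2})(v_{j_2}+v_{j_3})}}.
\]
If all critical indices are active and there are no short stations, only such
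exponents occur, and \eqref{beta} becomes
$\beta=|\cT_f|-\sum_B\bigl(p_B+\frac12(|B|-1)\bigr)$. For $k=2$ and arbitrary
parameters, \eqref{beta} gives one of $-3/2,-1/2,0,1$.
\end{rem}

\begin{rem}
Take Poisson input of rate $\varrho<1$ and three stations with gamma service
times of mean $1$ and shape $s$. Then $(1-\gamma_1/s)^{-s}=1+\gamma_1/\varrho$ and
$a^*=1/(\varrho+\gamma_1)$. The root $\gamma_1$ increases with $s$ and equals
$1-\varrho$ at $s=1$, so $a^*-1$ has the sign of $1-s$. For $s>1$ the equalities
$\nu_0=\nu_1=\nu_2$ give $v_0=sv_1=sv_2$. The case $s=1$ is the classical
exponential one. Hence at the third station, for every load,
\[
\beta=2\quad(s<1),\qquad \beta=0\quad(s=1),\qquad
\beta=-1-\frac{\pi}{\arccos\bigl(1/\sqrt{2s+2}\,\bigr)}\quad(s>1).
\]
Every power in $(-4,-3)$ occurs. For $M/E_2/1\to\cdot/E_2/1\to\cdot/E_2/1$ we get
$\beta=-3.731\ldots$ This number is irrational because $2/\sqrt6$ is not an
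algebraic integer, and it is then transcendental by the Gelfond--Schneider
theorem. In particular $\E e^{\alpha W}$ is not an algebraic function of $\alpha$,
since its high derivatives blow up at $\gamma$ with an irrational exponent.
Irrational exponents are used in this way for lattice paths in \cite{BRS}.
\end{rem}

\begin{rem}
Informally, the rare event occurs as follows. The tight stations slow down one
after another, and each collects a backlog that is later passed downstream. The
backlog is of order $\sqrt x$ at short stations and of order $x$ at principal and
free ones. At a free station its size is not determined even to first order. The
active servers then work unusually fast and are almost never idle, and the
exponents $q$ are the price of this. Cascades of this kind were found for two
queues in \cite{GA,AFM}.
\end{rem}

\begin{rem}
The proof gives $C_W$ and $C_Q$ as convergent sums of integrals, which we do not
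evaluate. Distributions with atoms are not covered. Nor is the intermediate case
of \cite{Foss}, in which \eqref{cramer} fails.
\end{rem}

\begin{rem}
As in \cite{Foss}, we start by writing departure times as maxima over paths. The
Brownian system \eqref{refl} is that of \cite{GW}. From Denisov and Wachtel
\cite{DW} we take the use of strong approximation, and the idea of joining a
forward and a backward walk by a local limit theorem. Their theorems concern walks
killed on the whole boundary of a cone. Ours are penalised on some faces and
reflected on the others, so we prove the survival asymptotics separately. We do
this by iterating over geometric time scales, a device familiar from work on
intersection exponents \cite{LV}.
\end{rem}

Section 2 proves the theorems. The auxiliary results on random walks are stated
in Subsection 3.1, and their proofs do not depend on Section 2.

\section{Proof}

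The letters $c$ and $C$ denote positive constants that may change from line to
line.

\subsection{The optimal tilts}

For $1\le i\le k$ put
\[
m_i=\Lambda_i'(\alpha_i),\qquad h_i=\Lambda_i(\alpha_i)+\sum_{j<i}\Lambda_j(-\lambda_j).
\]

\begin{lemma}\label{tilts}
{\rm(i)} The index $0$ is active, $\mu_0\ge\dots\ge\mu_{k-1}$, and $\nu_j\le\mu_j$,
with equality for active $j$.

{\rm(ii)} $h_i\le0$, with equality if and only if $i$ is tight.

{\rm(iii)} If $i$ is tight, then $m_i>\mu_{i-1}$, and $m_i>b_j$ for all $j\ge i$.
\end{lemma}

\begin{proof}
(i) Let $j<l$. In \eqref{Psi} we may move a small mass from $\lambda_j$ to
$\lambda_l$ if $j$ is active. We may move it the other way if $l$ is active and in
the group of $j$. Hence
\begin{equation}\label{kkt}
\nu_l\le\nu_j\ \text{ if $j$ is active},\qquad
\nu_j\le\nu_l\ \text{ if $l$ is active and in the group of $j$}.
\end{equation}
The first group has positive total mass, so it contains an active $l$. If $0$ were
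not active, we would have $b_0=\nu_0\le\nu_l\le b_l$, contrary to stability. The
rest follows from \eqref{kkt}.

(ii) Changing $\lambda_0,\dots,\lambda_{i-1}$ while keeping their sum does not
affect later constraints. So $h_i=(\Lambda_i+\Psi_i)(\alpha_i)$. The function
$\Lambda_i+\Psi_i$ is strictly convex and vanishes at $0$ and $\gamma_i$, and
$0<\alpha_i\le\gamma_i$.

(iii) By convexity,
$0=h_i<\alpha_im_i-\sum_{j<i}\lambda_j\nu_j\le\alpha_i(m_i-\mu_{i-1})$. Also
$m_i>b_i$. If $j>i$ were the first index with $b_j\ge m_i$, then
\[
h_j-h_i>b_j\alpha_j-m_i\alpha_i-\sum_{i\le l<j}b_l\lambda_l\ge0,
\]
which contradicts (ii).
\end{proof}

\subsection{A change of measure for each path}

We treat both tails at once by taking $(x,\ell)=(N,1)$ or $(x,\ell)=(0,N)$, with
$N\to\infty$. Let $(\bar x,\bar\ell)=\lim(x,\ell)/N$.

Place the weight $\sigma^{(j)}_t$ at the site $(t,j)$, in column $t$ and row $j$.
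Paths step right or up, and the weight of a path is the sum over its sites. For
$n\in\mathbb Z_+^k$ put $t_{k+1}=-\ell$ and $t_i=t_{i+1}-n_i$. Let $\Pi=\Pi(n)$ be
the path that follows row $0$ up to column $t_1$ and then occupies columns
$t_i,\dots,t_{i+1}$ of row $i$, for $1\le i\le k$. We call $(t_{j+1},j)$ the
{\it corner} of row $j$. The stationary solution of \eqref{rec} is
\[
D_k(-\ell)=\max_n\Bigl(D_0(t_1)+\sum_{i=1}^k\sum_{t=t_i}^{t_{i+1}}\sigma^{(i)}_t\Bigr).
\]
The maximum is a.s.\ attained, by stability, and at only one $n$, since there are
no atoms. Let $\cG_n$ be the event that it is attained at $n$.

Define the {\it height} $H$ of a site of $\Pi$ as $x$ minus the total weight of the
later sites of $\Pi$. Extend $H$ to the staircase
\[
\Sigma=\{(t,j):\ 0\le j<k,\ t_{j+1}<t\le0\}
\]
by the recursion \eqref{rec}, with $H(t,-1)=-\infty$. Thus $H(t,j)$ is the largest
{\it value} of a path from a corner through $\Sigma$ to $(t,j)$, where the value
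is the height of the corner plus the weights collected in $\Sigma$. Put
\[
G=H(0,k-1),\qquad L_j=H(t_{j+1},j)+\sum_{t_{j+1}<t\le0}\sigma^{(j)}_t\ \le G .
\]
On $\cG_n$ we have $H(t,j)=D_j(t)-D_k(-\ell)+x$, so the event of interest is
$\{G<0\}$.

Let $\Pr_n$ be obtained by tilting the weights in row $i\ge1$ of $\Pi$
exponentially with parameter $\alpha_i$, and those in row $j$ of $\Sigma$ with
parameter $-\lambda_j$. Their means become $m_i$ and $\nu_j$, and each of them has
a finite exponential moment. Row $j$ of $\Sigma$ has $\ell+\sum_{i>j}n_i$ sites.
Using $h_k=0$, we find
\[
\frac{d\Pr}{d\Pr_n}=c_0\exp\bigl(-\gamma x-\ell\Lambda_k(\gamma)+n\cdot h+\lambda\cdot L\bigr),
\qquad c_0=\exp\sum_{i=1}^k\Lambda_i(\alpha_i).
\]
Therefore
\begin{equation}\label{sum}
\Pr\bigl(D_k(-\ell)-D_{k-1}(0)>x\bigr)
=c_0e^{-\gamma x-\ell\Lambda_k(\gamma)}\sum_ne^{n\cdot h}\,\Phi(n),
\end{equation}
where
\[
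\Phi(n)=\E_n\bigl[e^{\lambda\cdot L};\ G<0,\ \cG_n\bigr].
\]
The integrand here is at most $1$.

{\bf Coordinates.} Let $n'$ consist of the $n_i$ with $i$ not tight. The factor
$e^{n\cdot h}=e^{n'\cdot h}$ decays exponentially in $|n'|$. Up to an additive
constant, $\E_nL_j$ equals
\begin{equation}\label{Lbar}
\bar L_j=x+\nu_j\ell-\sum_{i>j}n_i(m_i-\nu_j).
\end{equation}
Let $j_B$ be the largest index of a block $B$. For $j\in B$,
\begin{equation}\label{inblock}
\bar L_{j_B}-\bar L_j=\sum_{j<i\le j_B}n_i(m_i-\mu_j),
\end{equation}
and all tight stations in this sum are short. For fixed $n'$, replace
$(n_i)_{i\in\cT}$ by $\omega=(\zeta,y,z)$, where
\[
\zeta_B=\bar L_{j_B}/\sqrt N\ \ (B\text{ a block}),\qquad
y_i=n_i/\sqrt N\ \ (i\text{ short}),\qquad z_i=n_i/N\ \ (i\text{ free}).
\]
Match each principal station $i$ with the block $B$ of level $\mu_{i-1}$. This is
a bijection. The expression for $\bar L_{j_B}$ contains $n_i$ with a non-zero
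coefficient and contains no earlier principal coordinate. So the change of
variables is an affine bijection. It maps unit cubes to cells of diameter
$O(N^{-1/2})$, and computing their volume gives
\begin{equation}\label{riemann}
\sum_ne^{n\cdot h}\Phi(n)=c_1N^{(|\cT|+|\cT_f|)/2}\sum_{n'}e^{n'\cdot h}
\int\Phi(n(\omega))\,d\omega .
\end{equation}
Here $c_1>0$ is a constant, $n(\omega)$ is the lattice point whose cell contains
$\omega$, and $\Phi=0$ outside $\mathbb Z_+^k$.

For fixed $n'$ and $\omega$, the ratios $n_i/N$, $t_i/N$ and $\bar L_j/N$ at
$n=n(\omega)$ converge to affine functions of $z$, denoted by $\bar n_i$,
$\bar t_i$ and $\bar l_j$. We have $\bar n_i=0$ unless $i$ is principal or free.
By \eqref{inblock}, $\bar l_j=0$ for critical $j$. Define the open polyhedron
\[
\Omega=\{\omega:\ y_i>0\ (i\text{ short}),\ \ \bar n_i>0\ (i\text{ principal or free}),\ \
\bar l_j<0\ (j\text{ not critical})\}.
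\]
This set is not empty. Indeed, at $z=0$ the equations $\bar l_{j_B}=0$ read
\[
\bar n_k(m_k-\mu_{k-1})=\bar x+\mu_{k-1}\bar\ell,\qquad
\bar n_i(m_i-\mu_{i-1})=-(\mu_{i-1}-\mu_i)\,\bar t_{i+1}\quad(i<k\text{ principal}).
\]
By downward induction all principal $\bar n_i$ are positive. Also
$\bar l_j=(\mu_j-\nu_j)\bar t_{j+1}<0$ for non-critical $j$. These inequalities
persist for small positive $z$.

In view of \eqref{riemann}, we must show that $\Phi$ has order $N^{-\kappa}$, where
\[
\kappa=\frac{|\cA|}2+\sum_\Gamma q(\Gamma^\uparrow)+\sum_Bq(B^\downarrow).
\]

\subsection{A factorisation and an upper bound}

Take an integer $K$ with $2\le K\le n_k/3$. The sites of $\Sigma$ in columns
$-2K<t\le-K$ form the {\it window}. On each side of it we find saturated tandems
of the kind described in Subsection 3.1.

To the left, let $H^\circ(t,j)\le H(t,j)$ be the largest value of a path to
$(t,j)$ that starts at a corner in the group of $j$. For a group
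$\Gamma=\{i',\dots,i-1\}$ put $s_\Gamma=t_i$. From column $s_\Gamma+1$ on, the
vector $(H^\circ(t,j)-H(s_\Gamma,i-1))_{j\in\Gamma}$ evolves as a saturated
tandem. Its initial state is bounded by a sum of $O(1+|n'|)$ weights. Its penalty
for idling is
\[
w_\Gamma=\exp\Bigl(-\sum_{j\in\Gamma}\lambda_j\Bigl[H^\circ(-2K,j)-H(t_{j+1},j)
-\sum_{t_{j+1}<t\le-2K}\sigma^{(j)}_t\Bigr]\Bigr).
\]
The part of this penalty incurred up to column $s_\Gamma+1$ is the factor $w_0$ of
Subsection 3.1.

To the right, let $R^N_j$ be the largest weight of a path from $(-K+1,j)$ to
$(0,k-1)$. If we read both columns and rows backwards, these are the departure
times of the $K$th customer in a saturated tandem started from zero. Its penalty
is
\[
w_*=\exp\Bigl(-\sum_{j<k}\lambda_j\Bigl[R^N_j-\sum_{-K<t\le0}\sigma^{(j)}_t\Bigr]\Bigr).
\]
By Lemma \ref{tilts}(i), all these tandems satisfy condition \eqref{record} below,
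with $\cC$ the set of their critical rows. Their exponents are
$q(\Gamma^\uparrow)$ and $\sum_Bq(B^\downarrow)$, respectively. With
$w=w_*\prod_\Gamma w_\Gamma$ we have the identity
\begin{equation}\label{factor}
e^{\lambda\cdot L}=w\,e^{\lambda\cdot U},\qquad
U_j=H^\circ(-2K,j)+\sum_{-2K<t\le-K}\sigma^{(j)}_t+R^N_j\ \le G .
\end{equation}

\begin{lemma}\label{upper}
Let $\Theta=\max\bigl(\max_{j\in\cA}|\bar L_j|,\ \max_j\bar L_j\bigr)$. For every
$p>0$ there is $C$ such that, for all large $N$ and all $n\in\mathbb Z^k_+$,
\[
\Phi(n)\le C(1+|n'|)^CN^{-\kappa}\bigl(1+\Theta/\sqrt N\bigr)^{-p},
\qquad |\omega|\le C\bigl(1+|n'|+\Theta/\sqrt N\bigr).
\]
\end{lemma}

\begin{proof}
Let $i$ be tight and let $j$ be the last active index before $i$. All tight
stations $i'\in(j,i]$ have $m_{i'}>\nu_j$. So $\bar L_j\ge-\Theta$ gives
$n_i\le C(N+\Theta+|n'|+\sum_{l>i}n_l)$. By downward induction,
\begin{equation}\label{size}
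|n|\le C(N+\Theta+|n'|).
\end{equation}
Next, take for $j$ in \eqref{inblock} the first active index of $B$. The sum then
contains all short stations of this level, with positive coefficients, and is at
most $2\Theta$. So these $n_i$ and $|\bar L_{j_B}|$ are at most $C(\Theta+|n'|)$.
This proves the bound for $|\omega|$.

Put $\Delta=\max_j|L_j-\bar L_j|$. On $\{G<0\}$ all $L_j$ are negative, so
$\Theta\le\Delta+C|\lambda\cdot L|$. Hence
\begin{equation}\label{half}
\bigl(1+\Theta/\sqrt N\bigr)^p\,\Phi(n)\le
C\,\E_n\bigl[(1+\Delta/\sqrt N)^p\,e^{\lambda\cdot L/2};\ G<0\bigr].
\end{equation}
The right side is at most $C(1+|n|/N)^{p/2}$. With \eqref{size} this gives
$\Phi(n)\le C(1+|n'|)^{p/2}(1+\Theta/\sqrt N)^{-p/2}$. Since $p$ is arbitrary, the
lemma follows when $\Theta\ge\delta N$, for any fixed $\delta>0$.

Let $\Theta<\delta N$ with $\delta$ small. Then $\bar L_{k-1}\le\Theta$ gives
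$n_k\ge cN$, and we may take $K=\lfloor cN/3\rfloor$. By \eqref{factor},
\[
e^{\lambda\cdot L/2}\,\I(G<0)\le w^{1/2}\prod_{j\in\cA}e^{\lambda_jU_j/2}\,\I(U_j<0).
\]
Bound $\Delta$ by a constant plus the absolute values of the centred row sums over
the following pieces: $\Pi$, the parts of $\Sigma$ up to the columns $s_\Gamma+1$,
the left tandems, each half of the window, and the right tandem. Treat the $p$th
powers of these terms in \eqref{half} one at a time. For each, first integrate over
a half of the window that the term does not involve. By Property \ref{llt} this
gives a factor $CN^{-|\cA|/2}$. Given $\Pi$ and the initial states, the tandems are
independent, and their lengths lie between $cN$ and $C(1+|n'|)N$. Property
\ref{surv}(a), with $\lambda/2$ in place of $\lambda$, gives the remaining factor
$C(1+|n'|)^CN^{-\kappa+|\cA|/2}$.
\end{proof}

\subsection{The fluid limit and the optimality of the path}

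In this subsection and the next, fix $n'$ and $\omega\in\Omega$, and let
$n=n(\omega)$. Constants may depend on $n'$ and $\omega$. An event is
{\it negligible} if its $\Pr_n$-probability decays faster than every power of $N$.

Let $\bar H$ be the continuous function on $[\bar t_1,-\bar\ell\,]$ with slope $m_i$
on $[\bar t_i,\bar t_{i+1}]$ and $\bar H(-\bar\ell)=\bar x$. It is the fluid limit
of the height along $\Pi$. Put
\[
g_j(t)=\bar l_j+\nu_jt,\qquad f_j(t)=\max_{l\le j}g_l(t),\qquad t\le0 .
\]
By \eqref{Lbar}, $g_j(\bar t_{j+1})=\bar H(\bar t_{j+1})$.

\begin{lemma}\label{fluid}
{\rm(i)} Suppose that all sums over intervals of rows of $\Sigma$, and of rows
$1,\dots,k$ of $\Pi$, are uniformly within $o(N)$ of their means. Then
$H(t,j)=Nf_j(t/N)+o(N)$ uniformly on $\Sigma$.

{\rm(ii)} If $i<k$ is principal, then $\bar H(\bar t_{i+1})=\mu_i\bar t_{i+1}$, and
$f_{i-1}(t)\le\mu_it$ on $[\bar t_{i+1},0]$, with strict inequality for $t<0$.
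\end{lemma}

The assumption in (i), with error $N^{2/3}$, fails only on a negligible event.

\begin{proof}
If $i$ is tight, one of the lines $g_0,\dots,g_{i-1}$ is $\mu_{i-1}t$. Any steeper
$g_l$ lies below it for $t\le0$, since $\bar l_l\le0$. So the slopes of $f_{i-1}$
are at most $\mu_{i-1}<m_i$. If $i$ is not tight, then $\bar t_i=\bar t_{i+1}$.
Induction on $i$ now gives $f_{i-1}(\bar t_i)=\bar H(\bar t_i)$ and
\begin{equation}\label{behind}
f_{i-1}(\bar t_{i+1})\le\bar H(\bar t_{i+1}),\quad\text{with strict inequality if }\bar n_i>0.
\end{equation}

We prove (i) by induction on $j$. The case $j=0$ is clear. By \eqref{rec}, the
limit in row $j$ is the larger of $g_j(t)$ and
$\max\{f_{j-1}(s)+\nu_j(t-s):\bar t_{j+1}\le s\le t\}$. Since $f_{j-1}$ is convex,
this maximum is attained at an endpoint. The endpoint $s=t$ gives $f_{j-1}(t)$,
and the other gives at most $g_j(t)$, by \eqref{behind}.

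In (ii), the level drops at $i$, so the group that begins with $i$ contains an
active index $j$. We have $\bar t_{j+1}=\bar t_{i+1}$ and $g_j(t)=\mu_it$, which
proves the equality. The convex function $f_{i-1}(t)-\mu_it$ vanishes at $0$ and is
negative at $\bar t_{i+1}$, by \eqref{behind}. This proves the inequality.
\end{proof}

A {\it detour} is a path that leaves $\Pi$ with its first step and returns to it
only with its last. Its {\it span} is its number of horizontal steps. It {\it wins}
if it is heavier than the part of $\Pi$ with the same ends. Almost surely, $\cG_n$
occurs if and only if no detour wins.

For a group $\Gamma=\{i',\dots,i-1\}$ define a {\it local model} on rows
$i',\dots,i$ as follows. Keep the corners of the rows in $\Gamma$, and continue
$\Pi$ to $-\infty$ along row $i'$ and to $+\infty$ along row $i$. In row $j$, tilt
the sites of this path by $\alpha_j$ (with $\alpha_0=0$) and the sites to its right
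by $-\lambda_j$. Leave the sites to its left untilted. Seen from column $s_\Gamma$,
this model depends only on $n_{i'+1},\dots,n_{i-1}$. Since $n_l\ge c\sqrt N$ for all
tight $l$, it agrees with $\Pr_n$ within distance $c\sqrt N$ of that column. Let
$\chi_\Gamma$ be the event that no detour wins in the local model, and
$\chi_{\Gamma,M}$ the event that no detour of span at most $M$ wins there. For
$M=o(\sqrt N)$ we also regard $\chi_{\Gamma,M}$ as an event under $\Pr_n$.

\begin{lemma}\label{local}
{\rm(i)} In the local model, $\Pr(\chi_{\Gamma,M}\setminus\chi_\Gamma)\le Ce^{-cM}$.

{\rm(ii)} For $M=\lfloor N^{1/4}\rfloor$, the events $\cG_n$ and
$\bigcap_\Gamma\chi_{\Gamma,M}$ differ by a negligible event.

{\rm(iii)} For some choice of $n'$, all the events $\chi_\Gamma$ have positive
probability.
\end{lemma}

\begin{proof}
A detour runs either above $\Pi$ or through $\Sigma$. A detour above $\Pi$ ends at
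one of the sites $(t_i,i)$. In all but a bounded number of columns, $\Pi$ is in
row $0$ or in a tight row, and the detour is in a higher, untilted row. By
stability and Lemma \ref{tilts}(iii), the detour has the smaller mean weight in
each such column. There are $O(M^k)$ such detours of span $M$. By Chernoff's bound,
the probability that one of span greater than $M$ wins is at most $Ce^{-cM}$. The
untilted inter-arrival times enter with a minus sign, so they need no exponential
moment.

A detour through $\Sigma$ starts at the corner of some row $j$ and enters $\Pi$
from below in a row $i>j$. Put $\mu=\mu_{i-1}$. Every tight $l\le i$ has $m_l>\mu$.
If $\mu_j=\mu$, the detour uses only rows of mean at most $\mu$, and the same
estimate applies. In the local model this is the only case, which proves (i).

If $\mu_j>\mu$, let $l$ be the principal station at which the level drops to $\mu$,
so that $j<l<i$. The function $\bar H(s)-\mu s$ vanishes at $\bar t_{l+1}$ and
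increases strictly on $[\bar t_{l+1},\bar t_{i+1}]$. By Lemma \ref{fluid}(ii),
$\bar H-f_{l-1}\ge c$ on this interval. Hence, outside a negligible event, the
detour is behind $\Pi$ by $cN$ when it enters row $l$. Afterwards it uses rows of
mean at most $\mu$ and cannot catch up. So, outside a negligible event, only
detours of span at most $N^{1/4}$ can win. Each of these lies near one of the
columns $s_\Gamma$ and belongs to the corresponding local model. This proves (ii).

Different groups involve different coordinates of $n'$, so it is enough to prove
(iii) for one group. Start with any corners. By the estimates above, a.s.\ only
finitely many detours win. So there is a best path among the countably many finite
modifications of $\Pi$, and some fixed modification $\Pi'$ is best with positive
probability. The local models built on $\Pi$ and on $\Pi'$ differ by exponential
tilts at finitely many sites, so their laws are equivalent. Thus $\Pi'$ is best
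with positive probability in its own model.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first find the limit of $N^\kappa\Phi(n)$ and then sum over $n$.

{\bf Outside the window.} Choose $\eps=\eps(z)>0$ such that $3\eps<\bar n_k$ and
$g_j(-2\eps)<g_0(-2\eps)$ for all non-critical $j$. This is possible since
$\bar l_j<0=\bar l_0$. Put $K=\lfloor\eps N\rfloor$ and $M=\lfloor N^{1/4}\rfloor$. By
\eqref{factor} and Lemma \ref{local}(ii),
\begin{equation}\label{QN}
N^\kappa\Phi(n)=\int\Upsilon_N\,d\sQ_N+o(1),
\end{equation}
where
\begin{align*}
d\sQ_N&=N^{\kappa-|\cA|/2}\,w_*\prod_\Gamma w_\Gamma\I(\chi_{\Gamma,M})\,d\Pr_n,\\
\Upsilon_N&=N^{|\cA|/2}\,\E_n\bigl[e^{\lambda\cdot U};\ G<0\ \big|\
\text{the weights outside the window}\bigr].
\end{align*}
By Property \ref{llt}, $\Upsilon_N$ is bounded uniformly in $N$. It is a function
of the following data: the centred partial sums along the rows of $\Sigma$ on each
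side of the window, and the centred totals of rows $1,\dots,k$ of $\Pi$. We scale
columns by $N$ and these sums by $\sqrt N$.

The factors $w_*$ and $w_\Gamma\I(\chi_{\Gamma,M})$ depend on disjoint sets of
sites. These sets contain only $O(N^{1/4})$ sites of $\Pi$, whose contribution to
the totals is $o(\sqrt N)$ outside a negligible event. Apply Property
\ref{surv}(b) and Lemma \ref{local}(i) to the tandems, and the central limit
theorem to the rest of $\Pi$. We find that the law of the scaled data under $\sQ_N$
converges weakly to a finite measure $\sQ$. This measure depends on $n'$ and $z$,
but not on $\zeta$ or $y$. It is non-zero if all $\chi_\Gamma$ have positive
probability.

By the extended continuous mapping theorem, it now suffices to find the limit of
$\Upsilon_N$ along deterministic data that converge to a $\sQ$-typical point.

{\bf Limits of the path values.} Fix such data, and suppose for the moment that
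the scaled partial sums in the window also converge uniformly to continuous
functions. Write $X_j$ for the limit in row $j$. Lemma \ref{fluid}(i) applies.

For $i\le i'$ let $G_{ii'}$ be the largest value of a path to $(0,k-1)$ that leaves
column $-2K$ in row $i$ and enters column $-K+1$ in row $i'$. Then
$G=\max G_{ii'}$. Let $B$ be the block of the last critical index not exceeding
$i$, and let $\mu$ be its level. By the choice of $\eps$, $f_i(-2\eps)=-2\eps\mu$.
The rows from $i$ upwards have means at most $\mu$, with equality only in $B$. So
$G_{ii'}\le-cN$ unless $[i,i']$ meets $B$ and $i'\le j_B$. We call the pairs with
these two properties {\it admissible}.

For $l\le j$, let $A_{lj}[s,t]$ be the maximum of
$\sum_r\bigl(X_{j_r}(u_r)-X_{j_r}(u_{r-1})\bigr)$ over $s=u_0\le\dots\le u_d=t$,
where $j_1<\dots<j_d$ are the elements of $B\cap[l,j]$. If there are none, put
$A_{lj}=-\infty$. Consider paths from row $l$ to row $j$, where all the rows have
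means at most $\mu$, and subtract $\mu$ per column from their weights. The
fluctuations are $O(\sqrt N)$ uniformly, and each column spent outside $B$ lowers
the mean by at least $c$. So a best path spends $O(\sqrt N)$ columns outside $B$,
and these contribute at most $o(\sqrt N)$. Hence the best weight, centred and
divided by $\sqrt N$, converges to $A_{lj}$.

We apply this to the left of the window, for $\min B\le i\le j_B$. By Lemma
\ref{fluid}(ii), paths to $(-2K,i)$ that start at a level higher than $\mu$ have
value at most $-2K\mu-cN$, and may be ignored. For the rows $l\le j_B$ of level
$\mu$, the corners lie within $O(\sqrt N)$ columns of each other, near a common
scaled time $\bar t_B$. Their heights satisfy
\begin{equation}\label{xi}
\frac{H(t_{l+1},l)-\mu t_{l+1}}{\sqrt N}\ \to\
\xi_l=\zeta_B+\eta_B-\sum_{l<r\le j_B,\ r\text{ short}}y_r(m_r-\mu),
\end{equation}
where $-\eta_B$ is the limiting scaled total of the rows of $\Pi$ above $j_B$. After
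the same centring and scaling, the best value of a path from the corner of $l$ to
$(-2K,i)$ is at most $\xi_l+A_{li}[\bar t_B,-2\eps]+o(1)$. Equality holds for
$l\in B$, because the path can wait in row $l$, at cost $o(\sqrt N)$, until it has
passed the other corners. Moreover, $\xi_l$ is non-decreasing in $l$ and increases
strictly from one group to the next. Put
\[
F_i=\max_{l\in B,\ l\le i}\bigl(\xi_l+A_{li}[\bar t_B,-2\eps]\bigr),\qquad
R_i=A_{i\,j_B}[-\eps,0].
\]
For $j\in B$, define $F_j^\circ$ and $F'_j$ in the same way as $F_j$, with $l$
restricted to the group of $j$ and to earlier groups, respectively. An empty
maximum is $-\infty$. We have shown that
\[
\frac{H(-2K,i)+2K\mu}{\sqrt N}\to F_i,\qquad
\frac{H^\circ(-2K,j)+2K\mu}{\sqrt N}\to F^\circ_j,\qquad
\frac{R^N_i-K\mu}{\sqrt N}\to R_i,
\]
and that, for admissible pairs,
\begin{equation}\label{Gii}
G_{ii'}/\sqrt N\to F_i+A_{ii'}[-2\eps,-\eps]+R_{i'} .
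\end{equation}
Furthermore,
\begin{equation}\label{exact}
F'_j<F^\circ_j\quad\text{implies}\quad H(-2K,j)=H^\circ(-2K,j)\ \text{ for all large }N.
\end{equation}
To see this, consider a start $l$ in an earlier group, and let $l^+$ be the first
element of $B$ with $l^+\ge l$. If $l^+$ is also in an earlier group, our upper bound
for the value is at most $F'_j$. Otherwise $\xi_l<\xi_{l^+}$, and the bound is
strictly less than $F^\circ_j$.

{\bf Absence of ties.} If $F'_j$ is finite, the first index $r$ of the group of $j$
is a short station. By \eqref{xi}, $F'_j-F^\circ_j$ is then an affine function of
$y_r$ with slope $-(m_r-\mu)<0$. Since $\sQ$ does not depend on $y$, Fubini's
theorem shows that, for almost every $\omega\in\Omega$, we have $F'_j\ne F^\circ_j$
for all $j\in\cA$, $\sQ$-almost everywhere. Take such an $\omega$, and put
\[
\mathcal E=\{F'_j<F^\circ_j\ \text{ for all }j\in\cA\}.
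\]
Let $j\in B$ be active. By Property \ref{surv}(c), $\sQ$-almost everywhere we have
$R_{i'}<R_j$ for $j<i'\le j_B$, and $F^\circ_l<F^\circ_j$ for every critical $l<j$ in
the group of $j$. Starts in groups before that of $j$ contribute at most $F'_j$ to
any $F_i$ with $i<j$. So, almost everywhere on $\mathcal E$,
\begin{equation}\label{gaps}
F_i<F_j=F_j^\circ\quad(\min B\le i<j),\qquad R_{i'}<R_j\quad(j<i'\le j_B).
\end{equation}

{\bf The window.} We now integrate over the window. Note that
$G_{jj}=U_j+H(-2K,j)-H^\circ(-2K,j)$. Outside $\mathcal E$, the inequality $G<0$
therefore forces $U_j\le-c\sqrt N$ for some active $j$, and $\Upsilon_N\to0$.

On $\mathcal E$, \eqref{exact} gives $G_{jj}=U_j$ for active $j$ and large $N$. Let
$G'$ be the maximum of $G_{ii'}$ over all pairs other than $(j,j)$, $j\in\cA$. Then
\[
e^{\lambda\cdot U}\,\I(G<0)=\I(G'<0)\prod_{j\in\cA}e^{\lambda_jU_j}\,\I(U_j<0).
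\]
Weight the law of the scaled partial sums in the window by $N^{|\cA|/2}$ times the
last product. By Property \ref{llt}, it converges to a positive multiple of a
Gaussian law. Under this law the $X_j$ are independent. Each active $X_j$ is a
Brownian bridge with total increment $-F_j-R_j$, and the others are Brownian
motions. By \eqref{Gii}, $G'/\sqrt N$ converges to
\[
\mathsf G=\max\bigl(F_i+A_{ii'}[-2\eps,-\eps]+R_{i'}\bigr),
\]
where the maximum is over admissible pairs other than $(j,j)$, $j\in\cA$. Either
$\mathsf G\equiv-\infty$, or $\mathsf G$ is a continuous convex functional of the
paths in the window.

Take all these paths linear, with very negative slopes in the non-active rows. Then
$A_{ii'}$ is the largest total increment of a single row in $B\cap[i,i']$. An active
row $j$ contributes $F_i-F_j+R_{i'}-R_j$ to $\mathsf G$, and this is negative by
\eqref{gaps}. So $\mathsf G<0$ at a point of the support of the Gaussian law, and
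$\Pr(\mathsf G<0)>0$. By Property \ref{gauss}, $\Pr(\mathsf G=0)=0$. Consequently
$\Upsilon_N$ has a strictly positive limit on $\mathcal E$.

{\bf Summation.} By \eqref{QN}, $N^\kappa\Phi(n(\omega))$ has a finite limit
$\Phi_\infty(n',\omega)$ for every $n'$ and almost every $\omega\in\Omega$. The limit
is positive when $\sQ(\mathcal E)>0$. Take $n'$ as in Lemma \ref{local}(iii), so that
$\sQ\ne0$. For each $z$, \eqref{xi} shows that $\sQ(\mathcal E)>0$ once all $y_i$ are
large enough. (If there are no short stations, $\mathcal E$ always holds.) So
$\Phi_\infty$ is positive on a set of positive measure.

If $\omega$ is outside the closure of $\Omega$, then for large $N$ either $n(\omega)$
has a negative coordinate or $\Theta\ge cN$. In both cases
$N^\kappa\Phi(n(\omega))\to0$. The boundary of $\Omega$ is a null set. Finally, Lemma
\ref{upper} gives
\[
e^{n'\cdot h}N^\kappa\Phi(n(\omega))\le Ce^{-c|n'|}(1+|\omega|)^{-k-1}.
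\]
Dominated convergence in \eqref{riemann} yields
\[
N^{-\beta}\sum_ne^{n\cdot h}\Phi(n)\ \to\
c_1\sum_{n'}e^{n'\cdot h}\int_\Omega\Phi_\infty(n',\omega)\,d\omega\ \in(0,\infty).
\]
Together with \eqref{sum}, this proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{ident}}

Write $\Lambda=\Lambda_1$. Suppose that $a^*\ge b$. At $(\gamma_1,0,\dots,0)$ the
objective in \eqref{Psi} has gradient $(-a^*,-b,\dots,-b)$, so this point minimises
it over the whole simplex. By induction, $\Psi_i(\gamma_1)=\Psi_1(\gamma_1)$ and
$\gamma_i=\gamma_1$ for every $i$. All stations are tight, the groups are
singletons, $\cA=\{0\}$, and the only level is $a^*$. If $a^*>b$, the only block is
$\{0\}$ and stations $1,\dots,k-1$ are free. If $a^*=b$, the only block is
$\{0,\dots,k-1\}$ and these stations are short. Now \eqref{beta} gives (i) and (ii).

Suppose that $a^*<b$. The difference
\[
h_{i+1}-h_i=\Lambda(\alpha_i+\lambda_i)-\Lambda(\alpha_i)+\Lambda(-\lambda_i)
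\]
is zero if $\lambda_i=0$, and positive otherwise by strict convexity. If only $0$
were active, we would have $h_1=h_k=0$ and $\nu_0=a^*<b=\nu_1$, contrary to
\eqref{kkt}. So some $j\ge1$ is active, and $\nu_j<b$. By \eqref{kkt}, $k-1$ is
active too. Then $h_i<0$ for all $i<k$, so $\cT=\{k\}$ and there is one group. By
\eqref{kkt} again, $\nu_i\le\nu_{k-1}<b$ for all $i<k$, so all indices are active.
Formula \eqref{beta} and Remark \ref{cones} give (iii).\qed

\section{Appendix}

\subsection{Properties of random walks and saturated tandems}

In this section $|\cdot|$ is the supremum norm. Consider $d$ rows of independent
non-negative variables $\sigma^{(j)}_t$, $1\le j\le d$, $t\ge1$. In row $j$ they are
identically distributed, with mean $\nu_j$, variance $v_j>0$ and a finite
exponential moment. Let $S(t)$ be the vector of centred partial sums, and let
$S^{[n]}$ be the linear interpolation of $S(nt)/\sqrt n$, $0\le t\le1$. Let
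$(\cF_t)$ be a filtration such that column $t$ is $\cF_t$-measurable and independent
of $\cF_{t-1}$.

The {\it saturated tandem} is defined by \eqref{rec} with $D_0\equiv-\infty$ and an
$\cF_0$-measurable initial state $D_1(0)\le\dots\le D_d(0)$ with all moments finite.
Let $\cA\subseteq\cC\subseteq\{1,\dots,d\}$ be such that
\begin{equation}\label{record}
\text{for $j\in\cC$ and $i<j$, \quad $\nu_i\le\nu_j$, with equality only if $i\in\cC$.}
\end{equation}
Given $\lambda_j>0$ for the active rows $j\in\cA$, and an $\cF_0$-measurable
$w_0\in(0,1]$, put
\[
I_j(n)=D_j(n)-D_j(0)-\sum_{t=1}^n\sigma^{(j)}_t,\qquad
w_n=w_0\exp\Bigl(-\sum_{j\in\cA}\lambda_jI_j(n)\Bigr).
\]
Here $I_j$ is the idle time of server $j$, so $w_n$ is non-increasing. Divide $\cC$
into {\it classes} of rows with equal means. Let $q$ be the sum of the survival
exponents of the classes, each listed in increasing order.

\begin{property}\label{bm}
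For the Brownian system \eqref{refl}, $\Pr(\tau>t)\sim ct^{-q(J)}$, where $c>0$ and
$q(J)\ge0$ does not depend on $y_1<\dots<y_d$.
\end{property}

\begin{property}\label{surv}
(a) For every $p\ge0$ there is $C$ such that, for all $n\ge1$,
\[
\E\bigl[w_n(1+|S^{[n]}|)^p\ \big|\ \cF_0\bigr]\le C(1+|D(0)|)^{2q}\,n^{-q}.
\]

(b) Let the events $\chi_n\in\cF_n$ decrease to $\chi$, with
$\Pr(\chi_n\setminus\chi)\le Ce^{-cn}$. Then the measures
$n^q\,\E[w_n;\chi,\ S^{[n]}\in\cdot\,]$ converge weakly on $C([0,1],\mathbb R^d)$ to a
finite measure. The limit is non-zero if $\Pr(\chi)>0$.

(c) For $j\in\cA$,
\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\
n^q\,\E\bigl[w_n;\ D_j(n)-D_{j-1}(n)\le\delta\sqrt n\,\bigr]=0.
\]
\end{property}

These two properties are proved below. The next two are standard.

\begin{property}\label{llt}
Suppose that the weights have no atoms. For $u\in\mathbb R^{\cA}$ put
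$\phi(u)=\prod_{j\in\cA}e^{\lambda_ju_j}\I(u_j<0)$. The measures
\[
n^{|\cA|/2}\,\E\bigl[\phi\bigl((S_j(n)-u_j)_{j\in\cA}\bigr);\ S^{[n]}\in\cdot\,\bigr]
\]
have total mass bounded uniformly in $n$ and $u$. If $u/\sqrt n\to\bar u$, they
converge weakly to a positive multiple of the law of independent Brownian motions
with variances $v_j$, conditioned to end at $\bar u_j$ for $j\in\cA$.
\end{property}

Indeed, the rows may be treated separately. Stone's theorem \cite{St} states that
$\sqrt n\,\Pr(S_j(n)\in[u,u+h))-h\,\varphi_j(u/\sqrt n)\to0$ uniformly in $u$, for each
$h>0$, where $\varphi_j$ is the $N(0,v_j)$ density. This gives the bound. Applying it
to the last $\delta n$ steps and using Donsker's theorem gives convergence on
$[0,1-\delta]$. Reversing the order of the steps gives tightness on $[1/2,1]$.

\begin{property}\label{gauss}
If $\mathsf G$ is a continuous convex functional of a continuous Gaussian process
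and $\Pr(\mathsf G<0)>0$, then $\Pr(\mathsf G=0)=0$.
\end{property}

Indeed, Gaussian measures are log-concave \cite{Bo}. So $\ln\Pr(\mathsf G\le u)$ is
concave in $u$. It is finite near $0$, and hence continuous there.

\subsection{Proof of Property \ref{bm}}

We consider independent systems \eqref{refl}, one for each class of $\cC$, and let
$\tau$ be the smallest of their killing times. Write $j^-$ for the predecessor of
$j$ in its class, if there is one. The state space is
$E=\{y\in\mathbb R^\cC:y_{j^-}\le y_j\}$. The differences $y_j-y_{j^-}$ with $j\in\cA$
are the {\it active gaps}, and $E^\circ$ is the part of $E$ where they are all
positive. By iterating \eqref{refl}, $Y_j$ is a maximum of terms consisting of an
initial coordinate plus at most $d$ increments of $X$. So $Y$ is a Lipschitz function
of $(y,X)$ in the supremum norm.

We have $\{\tau>3\}=\{M>0\}$, where $M$ is the minimum over the active gaps of
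\[
M_j=\min_{t\le3}\bigl(y_j+X_j(t)-Y_{j^-}(t)\bigr),
\]
and $M=\infty$ if there are none. Uniformly in $y\in E$,
\begin{equation}\label{margin}
\Pr_y(|M|\le\delta)\le C\delta^{1/4}.
\end{equation}
Indeed, if $y_j-y_{j^-}\le\delta^{1/4}$, then $Y_{j^-}\ge y_{j^-}+X_{j^-}$ and the
reflection principle give $\Pr_y(M_j\ge-\delta)\le C\delta^{1/4}$. Otherwise the
minimum over $[0,\delta]$ exceeds $\delta$ with probability $1-O(\delta)$. The minimum
over $[\delta,3]$ is $X_j(\delta)$ plus an independent variable, so it lies in
$[-\delta,\delta]$ with probability $O(\sqrt\delta)$.

For $L\ge1$ define
\[
T_Lf(y)=\E_y\bigl[f\bigl(Y(L-1)/\sqrt L\bigr);\ \tau>L-1\bigr],\qquad T=T_4 .
\]
By scaling, $T_LT_{L'}=T_{LL'}$. Put $V(y)=e^{|y|}$ and
\[
\|f\|_V=\sup\frac{|f|}V,\qquad
\|f\|=\|f\|_V+\sup_{0<|y-y'|\le1}\frac{|f(y)-f(y')|}{V(y)\,|y-y'|^{1/4}} .
\]

{\bf Compactness.} We claim that
\begin{equation}\label{smooth}
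|Tf|\le C\|f\|_V\,V^{1/2},\qquad \|Tf\|\le C\|f\|_V .
\end{equation}
The first bound follows from $|Y(3)|\le|y|+2d\max_{t\le3}|X(t)|$. For the second, let
$\delta=|y-y'|$ be small. By H\"older's inequality, it suffices to show that the
kernels $T(y,\cdot)$ and $T(y',\cdot)$ are within $C\delta^{1/3}$ in total variation.
If some active gap of $y$ is at most $\delta^{1/3}$, both kernels have mass
$O(\delta^{1/3})$. Otherwise both processes survive up to time $d\delta$ with
probability $1-O(\delta)$, and it is enough to compare their laws at that time,
without killing.

Drive both processes by the same $X$. During $[(j-1)\delta,j\delta]$, add to the driver
of the $j$th coordinate of the second process a drift of size $C_j$, directed towards
the same coordinate of the first, until the two meet. Inductively, the earlier
coordinates already agree. So both are reflected from the same barrier, which pushes
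only the lower one, and their distance decreases at rate at least $C_j$. By the
Lipschitz property this distance is initially at most $C\delta(1+\sum_{i<j}C_i)$. For
a suitable constant $C_j$ they meet in time. Thus the processes agree at time
$d\delta$. By Girsanov's theorem the added drift has relative entropy $O(\delta)$. By
Pinsker's inequality it changes the law by $O(\sqrt\delta)$ in total variation. This
proves \eqref{smooth}.

By the Arzel\`a--Ascoli theorem, $T$ is compact on the space of continuous functions
$f$ on $E$ with $f/V\to0$ at infinity, normed by $\|\cdot\|_V$.

{\bf The leading eigenvalue.} For $y\notin E^\circ$ the kernel $T(y,\cdot)$ vanishes.
For $y\in E^\circ$ its support is all of $E$, as one sees by taking $X$ close to a
linear function. So $Tf\ge cf$ for any continuous $f\ge0$ with compact support in
$E^\circ$, and the spectral radius $\rho$ is positive. The Krein--Rutman theorem
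\cite{KR} says that a compact positive operator with positive spectral radius, and its
adjoint, have positive eigenvectors for that radius. We obtain a function $u$ and a
measure $\eta$ with $Tu=\rho u$, $\eta T=\rho\eta$ and $\eta(V)<\infty$. By the support
property, $u>0$ on $E^\circ$ and $\eta$ has full support. Normalise so that
$\eta(u)=1$.

Suppose that $Tf=zf$ with $|z|=\rho$ and $f\ne0$. Then $T|f|\ge\rho|f|$, and
integration against $\eta$ shows that equality holds. So $|Tf|=T|f|$, which forces $f$
to be a constant multiple of a non-negative function. Hence $z=\rho$. Applying this to
$f-\eta(f)u$ gives $f=\eta(f)u$. There is no Jordan block, because $\eta(u)\ne0$. The
spectral theory of compact operators and \eqref{smooth} now give $\vartheta<1$ such
that
\begin{equation}\label{gap}
\|\rho^{-r}T^rf-\eta(f)u\|\le C\vartheta^r\|f\|,\qquad r\ge0 .
\end{equation}

Since $T_L$ commutes with $T$, \eqref{gap} shows that $\eta T_L$ is a multiple of
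$\eta$. The multiplier is multiplicative and non-increasing in $L$. So, for some
$q\ge0$,
\begin{equation}\label{eig}
\eta T_L=L^{-q}\eta,\qquad \rho=4^{-q}.
\end{equation}
Writing $t+1=4^rL$ with $4\le L<16$, we get
$\Pr_y(\tau>t)=T^rT_L1(y)\sim u(y)\eta(1)t^{-q}$ for $y\in E^\circ$. For one class this
is Property \ref{bm}. For several classes the exponents add, by independence, so $q$ is
the number defined in Subsection 3.1.\qed

\subsection{Proof of Property \ref{surv}}

Let $Z_r=2^{-r}(D_j(4^r)-\nu_j4^r)_{j\in\cC}$, which is a point of $E$. For $m<n$,
$D_j(n)$ is the maximum over $i\le j$ of $D_i(m)$ plus the weight of a path from
$(m+1,i)$ to $(n,j)$. Since $D_i(m)\le D_j(m)$, condition \eqref{record} gives
\begin{equation}\label{crude}
|D_j(n)-D_j(m)-\nu_j(n-m)|\le C\Bigl(1+\max_{m\le t\le n}|S(t)-S(m)|\Bigr),
\qquad j\in\cC .
\end{equation}
In particular, $\E[V(Z_{r+1})^2\mid\cF_{4^r}]\le CV(Z_r)$ for $r\ge r_0$, where $r_0$
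is a large constant.

{\bf One scale.} Let $n=4^r$, $r\ge r_0$. Fix $\eps_0>0$ smaller than one third of
every non-zero difference between the means. Call a time interval {\it regular} if, on
each of its subintervals $(s,t]$, every row sum is within $\eps_0(t-s)+n^{1/4}$ of its
mean. An interval of length $O(n)$ fails to be regular with probability
$O(\exp(-cn^{1/4}))$. On a regular interval single weights are $O(n^{1/4})$. Moving a
stretch of length $m$ of a path to a row of larger mean increases its weight by at
least $\eps_0m-Cn^{1/4}$. This has two consequences for $j\in\cC$ and $n<t\le4n$.

First, suppose that $(n,4n]$ is regular. In the path formula for $D_j(t)$ started at
time $n$, move each stretch outside the class of $j$ up to the next row of that class.
We see that, up to $O(n^{1/4})$, $D_j(t)$ is given by the map \eqref{refl} for this
class, started from $D(n)$ and driven by the row sums.

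Second, if $(n/4,n]$ is regular as well, then
\begin{equation}\label{input}
D_{j-1}(t)\le\max\bigl(D_j(t-1),\ D_{j^-}(t)+Cn^{1/4}\bigr),
\end{equation}
where the last term is omitted if $j^-$ does not exist. To see this, trace a best path
to $(t,j-1)$ back to time $n/4$. If it meets row $j^-$, move its later part to that
row, which gives the second bound. Otherwise it uses only rows of mean less than
$\nu_j$. Then moving all of it to row $j$ gains at least $cn$, which gives the first
bound.

The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} couples the walks on $(n,4n]$ with
Brownian motions so that they differ by at most $n^{1/4}$, outside an event of
probability $O(\exp(-cn^{1/4}))$. Let $Y$ be the scaled Brownian system started from
$Z_r$, and put $\delta=Cn^{-1/4}$ with $C$ large. Suppose that the coupling succeeds
and both intervals are regular. Then $|Z_{r+1}-Y(3)/2|\le\delta$. If $M>\delta$, then
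\eqref{input} gives $D_{j-1}(t)\le D_j(t-1)$ for all active $j$ and all $n<t\le4n$, so
$w_{4n}=w_n$. If $M<-\delta$, some active server idles for at least $n^{1/4}$, so
$w_{4n}\le w_n\exp(-cn^{1/4})$.

Let $J_r$ be the indicator that $(n/4,n]$ is not regular. By \eqref{margin} and the
Cauchy--Schwarz inequality, there is $a<1$ such that
\begin{equation}\label{step}
\bigl|\E[w_{4n}f(Z_{r+1})\mid\cF_n]-w_nTf(Z_r)\bigr|\le C(a^r+J_r)\,\|f\|\,w_nV(Z_r).
\end{equation}

{\bf Iteration.} Fix $s\ge r_0$. For $r\ge s$ put
\[
\mathsf m_r(f)=\rho^{s-r}\,\E[w_{4^r}f(Z_r)\mid\cF_{4^s}]\big/w_{4^s},
\qquad \widehat T=T/\rho .
\]
By \eqref{step}, $|\mathsf m_{r+1}(f)-\mathsf m_r(\widehat Tf)|\le e_r\|f\|$, where
\[
e_s=C(a^s+J_s)V(Z_s),\qquad e_r=Ca^r\,\mathsf m_{r-1}(V)\quad(r>s).
\]
For $r>s$ we used that $J_r$ is independent of $\cF_{4^{r-1}}$ and that
$\E J_r\le Ca^{2r}$. The powers of $\widehat T$ are bounded in $\|\cdot\|$, by
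\eqref{gap}. Telescoping gives, for $s\le r'\le r$,
\begin{equation}\label{tele}
\bigl|\mathsf m_r(f)-\mathsf m_{r'}(\widehat T^{\,r-r'}f)\bigr|\le C\|f\|\sum_{l=r'}^{r-1}e_l .
\end{equation}
Take $f=V$ and $r'=s$. Since $\sum a^l<\infty$, Gronwall's inequality yields
\begin{equation}\label{mV}
\mathsf m_r(V)\le CV(Z_s)\quad\text{for all }r\ge s,
\end{equation}
with $C$ independent of $s$. So the $e_l$ are summable. Taking $f=u$ in \eqref{tele}
shows that $\mathsf m_r(u)$ has a limit $\mathsf h_s$. Then \eqref{gap} and
\eqref{tele} give
\begin{equation}\label{lim}
\mathsf m_r(f)\to\mathsf h_s\,\eta(f),\qquad
|\mathsf h_s-u(Z_s)|\le C(a^s+J_s)V(Z_s).
\end{equation}

{\bf Proof of (a).} Given $\cF_0$, take the least $s\ge r_0$ with $2^s\ge|D(0)|$. By
\eqref{crude}, $\E[V(Z_s)\mid\cF_0]\le C$. Now \eqref{mV} and the monotonicity of $w_n$
give (a) for $p=0$. Next let $p>\max(1,2q)$. For $2^l\le n$, the bound
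$w_n\le w_{2^l}$ and independence give
\[
\E\Bigl[w_n\max_{2^l\le t\le2^{l+1}}|S(t)-S(2^l)|^p\ \Big|\ \cF_0\Bigr]
\le C(1+|D(0)|)^{2q}\,2^{l(p/2-q)} .
\]
Summing over $l$ by Minkowski's inequality proves (a) for such $p$, and hence for all
$p$.

{\bf Proof of (b).} Let $f$ be bounded and Lipschitz. By \eqref{lim},
\[
\rho^{-r}\,\E[w_{4^r}f(Z_r);\chi_{4^s}]\to c_s\,\eta(f),\qquad
c_s=\rho^{-s}\,\E[w_{4^s}\mathsf h_s;\chi_{4^s}].
\]
The convergence is dominated, by (a) applied from time $4^s$. Applying (a) from time
$4^{l+1}$, together with the Cauchy--Schwarz inequality, we get
$n^q\,\E[w_n;\chi_{4^l}\setminus\chi_{4^{l+1}}]\le C\exp(-c4^l)$ for all $n$. Sum this
over $l\ge s$. It follows that
\begin{equation}\label{cstar}
\rho^{-r}\,\E[w_{4^r}f(Z_r);\chi]\to c_*\,\eta(f),\qquad |c_*-c_s|\le C\exp(-c4^s).
\end{equation}

Suppose that $\Pr(\chi)>0$, and fix a closed ball $\mathcal K$ in the interior of $E$.
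By \eqref{crude}, the sequences $Z_s$ and $2^{-s}I_j(4^s)$, $j\in\cA$, are tight. By the
Brownian approximation, $\Pr(Z_s\in\mathcal K\mid\cF_{4^{s-1}})$ is bounded away from
zero when $s$ is large and $Z_{s-1}$ lies in a fixed bounded set. So, for large $s$,
with probability at least $c$ we have all of
\[
\chi_{4^s},\qquad J_s=0,\qquad Z_s\in\mathcal K,\qquad w_{4^s}\ge\exp(-C2^s).
\]
On this event $\mathsf h_s\ge c$, by \eqref{lim}. Thus $c_s\ge c\exp(-C2^s)$, which
exceeds the error in \eqref{cstar} for large $s$. Hence $c_*>0$.

It remains to pass to paths. Fix $\delta\in(0,1)$, and let $f$ be a bounded continuous
functional of the increments of a path on $[\delta,1]$. Choose $r=r(n)$ with
$4^r/n\in[\delta/16,\delta/4]$, and pass to a subsequence on which $4^r/n\to\delta'$. We
may replace $\chi$ by $\chi_{4^r}$. The one-scale comparison and \eqref{margin} apply
in the same way on $(4^r,n]$. With \eqref{cstar} they give
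\[
n^q\,\E[w_nf(S^{[n]});\chi]\ \to\
c_*(\delta')^{-q}\int\eta(dy)\,\E\bigl[f(X);\ \text{survival up to time }1\bigr],
\]
where the Brownian system starts from $\sqrt{\delta'}\,y$ at time $\delta'$. By
\eqref{eig}, the right side does not depend on $\delta'$. So the convergence holds along
the whole sequence, and the total mass tends to $c_*\eta(1)$. Finally, (a) gives
\[
\limsup_{n\to\infty}\ n^q\,\E\Bigl[w_n;\ \max_{t\le\delta n}|S(t)|>\delta^{1/4}\sqrt n\Bigr]
\le C\delta^{p/4-q}.
\]
For $p>4q$ this tends to zero with $\delta$. So the measures in (b) form a Cauchy
sequence in the bounded Lipschitz metric, and they converge weakly.

{\bf Proof of (c).} Let $m=\lfloor n/2\rfloor$. If $I_j(n)-I_j(m)>\delta\sqrt n$, then
$w_n\le\exp(-c\delta\sqrt n)$. Otherwise the event in (c) implies
\[
\Bigl|D_j(m)+\sum_{m<t\le n}\sigma^{(j)}_t-D_{j-1}(n)\Bigr|\le\delta\sqrt n .
\]
The sum is independent of $\cF_m$ and of the lower rows. By the central limit theorem,
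the last event has conditional probability at most $C\delta+o(1)$ given $\cF_m$,
uniformly. Since $w_n\le w_m$, (c) follows from (a).\qed

\end{document}
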